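# Quasi-Newton Algorithms without Global Lipschitz Gradient Continuity or Strong Convexity

Claude

*Autonomous unpublished manuscript*

### — A Linear Convergence Analysis of BFGS —

**Abstract.** Quasi-Newton directions are the usual means of accelerating gradient and proximal gradient methods, but their known rates rest on nondegeneracy at the solution. We prove that the classical BFGS method with a Wolfe linesearch converges R-linearly on every convex real-analytic function that has a minimizer, from any point and any positive definite initial matrix. For convex polynomials, the rate depends only on the dimension, the degree and the linesearch parameters. Both facts follow from a nonasymptotic bound under one affine-invariant condition, which compares pointwise and average curvature along segments. Under the same condition, a proximal BFGS method with fading memory solves convex composite problems in a number of iterations that is nearly linear in the dimension and logarithmic in the accuracy and the conditioning.

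**Keywords.** BFGS · degenerate minimizers · locally Lipschitz gradient · variable metric forward-backward splitting · linesearch methods

**AMS subject classifications.** 90C53 · 65K05 · 90C25

## 1 Introduction

The proximal gradient (PG) method describes the curvature of a smooth cost by one number, its stepsize. This makes the iterations cheap, and makes convergence slow when the curvature varies with the point or the direction. PANOC [25] counters the difficulty with quasi-Newton directions. De Marchi and Themelis [11] showed that, with a suitable stepsize rule, the resulting method PANOC⁺ needs only a *locally* Lipschitz gradient. Polynomial costs, and augmented Lagrangian subproblems on unbounded domains, thereby came within its scope.

How fast such problems are solved is another matter. The rates for PG and its quasi-Newton variants are governed by a Kurdyka–Łojasiewicz exponent, and are sublinear when it exceeds $1/2$ [8, 12]. Superlinear rates for PANOC-type methods require a strong minimizer and a Dennis–Moré condition [4, 25]. The running example $\frac29|x|^3$ of [11] already falls outside both favorable regimes. One would like to know whether quasi-Newton updates can follow a curvature that is unbounded far away and vanishes at the solution.

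This question arises even for BFGS on smooth convex functions. Powell [22] proved convergence of the values under a Wolfe linesearch, and superlinear convergence at a nondegenerate solution. The linear rate of Byrd and Nocedal [5] and the explicit global bounds in [13, 24] assume strong convexity. The affine-invariant analysis in [14] assumes self-concordance and a positive definite Hessian. At singular solutions, the linear rates we know of concern special situations: Broyden's method near certain singular roots [10], and BFGS on a power of the Euclidean norm of an affine map, initialized with the exact Hessian [15].

Other algorithms cope with degeneracy by other means. Bregman methods need a kernel adapted to the cost [3, 19]. Newton-type methods use Hessians, together with their stability [16] or a Hölderian error bound [17]. An adaptive gradient method is nearly linearly convergent under fourth-order growth [9]. Cutting-plane methods converge linearly on all convex problems by maintaining a localization set [26]. None of these results applies to BFGS.

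This paper answers the question for convex problems. Our assumption is that, on every segment of the initial sublevel set, the curvature is at most $\kappa$ times its average. It holds with $\kappa=p^2/4$ for all convex polynomials of degree $p$, and with some finite $\kappa$ for all convex analytic functions. We obtain two results.

- **Unmodified BFGS converges globally at a linear rate** that depends only on the dimension $n$, on $\kappa$ and on the linesearch parameters (Theorem 4.6). It therefore converges R-linearly on every convex analytic function with a minimizer (Corollary 4.7). Superlinear convergence fails in this generality.
- **A proximal variant has polynomial complexity.** If the matrix is multiplied by $n/(n+1)$ at each iteration, an arbitrary convex nonsmooth term can be included, and $O(n\kappa^2\log(n\chi/\varepsilon))$ iterations give relative accuracy $\varepsilon$ (Theorem 4.8). Here $\chi$ measures the initial conditioning.

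We use Powell's trace and determinant identities [22]. On their own they do not suffice, because curvature recorded in early iterations can exceed the current one by an unbounded factor. The new ingredients are a bound on the BFGS matrix along recent displacements that is independent of all earlier history, and an induction on the dimension built on it.

Three limitations should be stated. Unlike [11], we assume convexity, without which BFGS can fail even on polynomials [7]. The rate constant in the first result is exponential in $n$. The second result uses proximal mappings in a variable metric, a more expensive oracle than that of PANOC.

## 2 Problem Setting and Preliminaries

We study the problem
$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ \varphi(x):=f(x)+g(x),\tag{P}
$$
starting from a nonoptimal point $x^0\in\operatorname{dom}g$. Below, $\partial^2f$ is Clarke's generalized Jacobian of $\nabla f$. It reduces to the Hessian when $f$ is $C^2$.

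> **Blanket assumption.**
>
> **A1.** $f:\mathbb R^n\to\mathbb R$ is convex with locally Lipschitz gradient, and $g$ is proper, lower semicontinuous and convex.
>
> **A2.** The set $X:=\{x:\varphi(x)\le\varphi(x^0)\}$ is bounded.
>
> **A3.** There is $\kappa\ge1$ such that, for all $x,z\in X$ and $V\in\partial^2f(x)$,
> $$\langle V(z-x),z-x\rangle\le\kappa\,\langle\nabla f(z)-\nabla f(x),z-x\rangle .$$

We call $\kappa$ a *curvature ratio* of $f$ on $X$. It is unchanged by affine changes of variables and by scaling of the cost.

### 2.1 Notational Conventions

For a positive definite matrix $B$ we write $\|h\|_B^2:=\langle Bh,h\rangle$, and we set $\log^+:=\max\{\log,0\}$. The elements of $\partial^2f(x)$ are symmetric, positive semidefinite and locally bounded. The mean value theorem [6, Prop. 2.6.5] states that
$$
\nabla f(z)-\nabla f(x)=V(z-x)\quad\text{for some }V\in\operatorname{conv}\partial^2f([x,z]).\tag{2.1}
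$$
To a nonempty compact convex set $C$ we associate the seminorm
$$
|h|_C:=\sup\{\langle Vh,h\rangle^{1/2}: x\in C,\ V\in\partial^2f(x)\},
$$
which increases with $C$.

We fix a solution $x^\star$ and write $\Delta_k:=\varphi(x^k)-\varphi(x^\star)$. Given an initial matrix $B_0\succ0$, let $R$ be the diameter of $X$ in the norm $\|\cdot\|_{B_0}$, and let $L\ge0$ satisfy $|h|_X^2\le L\|h\|_{B_0}^2$ for all $h$. The number
$$
\chi:=(1+L)(1+R^2/\Delta_0)
$$
enters our iteration counts only through its logarithm. The algorithms do not need to know $\kappa$, $L$ or $R$.

### 2.2 Functions with Bounded Curvature Ratio

**Proposition 2.1 (Examples).** *For convex $C^2$ functions, the following hold.*

1. *A curvature ratio $\kappa$ is preserved by nonnegative linear combinations and by affine substitutions, on the corresponding sets.*
2. *Polynomials of degree at most $p$, with $p\ge2$ even, admit $\kappa=p^2/4$ on $\mathbb R^n$.*
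3. *The function $\|Ax-b\|_p^p$, with real $p\ge2$, admits $\kappa=2(p-1)$ on $\mathbb R^n$.*
4. *Real-analytic functions on $\mathbb R^n$ admit a finite $\kappa$ on every compact convex set.*
5. *If $\mu\nabla^2h\preceq\nabla^2f\preceq\nu\nabla^2h$ on $X$, with $0<\mu\le\nu$, and $h$ admits $\kappa$, then $f$ admits $\kappa\nu/\mu$.*

*Proof.* Put $s=z-x$ and $\psi(t)=\langle\nabla^2f(x+ts)s,s\rangle$. Then A3 reads $\psi(0)\le\kappa\int_0^1\psi$, which gives assertions 1 and 5.

• 2. The polynomial $\psi$ is nonnegative on $\mathbb R$, so it is a sum of squares of polynomials $P$ of degree less than $p/2$. Expansion in Legendre polynomials and the Cauchy–Schwarz inequality give $P(0)^2\le\sum_{j<p/2}(2j+1)\int_0^1P^2=\frac{p^2}4\int_0^1P^2$.

• 3. By assertion 1 it suffices to treat $\psi(t)=|a+bt|^{p-2}$. Let $m=\max\{|a|,|a+b|\}$, so that $|b|\le2m$. At distance $t\le\frac12$ from an endpoint where $m$ is attained, the modulus is at least $m(1-2t)$. Hence $\int_0^1\psi\ge m^{p-2}/(2(p-1))$.

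• 4. Factor out the directions that $\nabla^2f$ annihilates everywhere. A finite convex function that is affine on a line is affine on all parallel lines. Therefore none of the functions $\psi_{x,u}(t)=\langle\nabla^2f(x+tu)u,u\rangle$, with $\|u\|=1$, vanishes identically. By analyticity and compactness, there are $m\in\mathbb N$ and $c>0$ with $\sum_{j\le m}|\psi_{x,u}^{(j)}(0)|\ge c$ for all $x$ in the set and all $u$.

For $\eta\le1$, the Taylor polynomial $P$ of degree $m$ of $t\mapsto\psi_{x,u}(\eta t)$ thus has norm at least a constant times $\eta^m$. The remainder on $[0,1]$ is uniformly $O(\eta^{m+1})$. By equivalence of norms on polynomials of degree at most $m$, there are $c',\eta_0>0$ such that
$$
\psi_{x,u}(0)\le c'\int_0^1|P|\le2c'\int_0^1\psi_{x,u}(\eta t)\,dt\qquad\text{for }0<\eta\le\eta_0 .
$$
For bounded $\eta\ge\eta_0$, the last integral is bounded away from zero by compactness. ∎

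Inequalities like that of assertion 2 are classical, and have been used for convex polynomials in [1]. Assertion 5 shows that our results cover relatively smooth and strongly convex problems [3, 19] with any kernel from the list, even if the kernel is unknown.

### 2.3 Curvature and Oscillation

Assumption A3 bounds the curvature on a convex set by the oscillation of the cost on that set, whatever its shape.

**Lemma 2.2.** *Let $C\subseteq X$ be compact and convex, and let $H:=\sup_C\varphi-\inf_C\varphi$. For $x,z\in C$, put $s=z-x$ and $y=\nabla f(z)-\nabla f(x)$. The following hold.*

1. *$\psi(t):=\langle\nabla f(x+ts),s\rangle$ is Lipschitz on $[0,1]$ with modulus $\kappa\langle y,s\rangle$.*
2. *$\langle y,s\rangle\le8\kappa H$ and $|s|_C^2\le32\kappa^2H$.*
3. *$\langle y,h\rangle^2\le\langle y,s\rangle|h|_C^2$ for all $h$.*
4. *If $g=0$, then $|\langle\nabla f(x),s\rangle|\le9\kappa H$.*

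*Proof.*

• 1. For $V\in\partial^2f(x+ts)$, A3 gives $t\langle Vs,s\rangle\le\kappa(\psi(t)-\psi(0))$ and $(1-t)\langle Vs,s\rangle\le\kappa(\psi(1)-\psi(t))$. Add these inequalities and use (2.1).

• 2. Since $g$ is convex and $\psi$ is nondecreasing,
$$
2H\ge f(x)+f(z)-2f\!\left(\tfrac{x+z}2\right)=\int_0^{1/2}\!\big(\psi(1-t)-\psi(t)\big)dt\ge\langle y,s\rangle\int_0^{1/(2\kappa)}\!(1-2\kappa t)\,dt=\frac{\langle y,s\rangle}{4\kappa}.
$$
This applies to any two points of $C$. By A3, $\langle V(x-u),x-u\rangle\le8\kappa^2H$ for all $u\in C$ and $V\in\partial^2f(u)$, and likewise with $z$ in place of $x$. The triangle inequality gives the second bound.

• 3. Use (2.1) and the Cauchy–Schwarz inequality for $V$.

• 4. We have $|\psi(t)|=|f(z)-f(x)|\le H$ for some $t\in[0,1]$, and $|\psi(t)-\psi(0)|\le\langle y,s\rangle$. ∎

## 3 Scalar and Matrix Stepsize Selection Rules

### 3.1 BFGS: the Classical Matrix Rule

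For $B\succ0$ and $\langle y,s\rangle>0$, the BFGS update
$$
\operatorname{BFGS}(B,s,y):=B-\frac{Bss^\top B}{\|s\|_B^2}+\frac{yy^\top}{\langle y,s\rangle}
$$
is positive definite and satisfies [5, 22]
$$
\det\operatorname{BFGS}(B,s,y)=\frac{\langle y,s\rangle}{\|s\|_B^2}\det B.\tag{3.1}
$$

**Algorithm 1** (BFGS, for $g=0$)

*Require:* $x^0$; $B_0\succ0$; $0<c_1<c_2<1$. For $k=0,1,\dots$:

1. Set $r^k=\nabla f(x^k)$, $d^k=-B_k^{-1}r^k$ and $w_k=-\langle r^k,d^k\rangle$. Stop if $w_k=0$.
2. Choose any $\tau_k>0$ such that $x^{k+1}=x^k+\tau_kd^k$ satisfies
$$
\varphi(x^{k+1})\le\varphi(x^k)-c_1\tau_kw_k,\tag{3.2}
$$
$$
\langle\nabla f(x^{k+1})-\nabla f(x^k),d^k\rangle\ge(1-c_2)w_k.\tag{3.3}
$$
3. With $s^k=x^{k+1}-x^k$ and $y^k=\nabla f(x^{k+1})-\nabla f(x^k)$, set $B_{k+1}=\operatorname{BFGS}(B_k,s^k,y^k)$.

Inequalities (3.2) and (3.3) are the weak Wolfe conditions. They can be met because $f$ is bounded below, and they ensure $\langle y^k,s^k\rangle>0$.

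### 3.2 Failure of Linear Convergence for PANOC⁺

Consider the example $f(x)=\frac29|x|^3$, $g=0$ of [11]. The PG point with stepsize $\gamma_k\le\gamma_0$ is $\bar x^k=x^k-\frac23\gamma_k|x^k|x^k$. PANOC⁺ takes $x^{k+1}$ between $\bar x^k$ and $x^k+d$, where the direction $d$ is subject to $|d|\le D|\bar x^k-x^k|$ for a fixed $D$. Hence
$$
|x^{k+1}-x^k|\le c|x^k|^2,\qquad c:=\tfrac23\gamma_0\max\{1,D\}.
$$
Whenever $0<|x^k|\le1/(2c)$, this gives $1/|x^{k+1}|\le1/|x^k|+2c$. Unless an iterate lands exactly on the solution, the error decays no faster than $1/k$, whatever the directions.

Now run Algorithm 1 with $x^0=1$, $B_0=\frac43$ and $c_1\le\frac12\le c_2$. Unit steps give $x^1=\frac12$ and
$$
1/x^{k+1}=1/x^k+1/x^{k-1}.
$$
The ratios $t=x^{k+1}/x^k$ lie in $[\frac12,\frac23]$. The Wolfe conditions read $3c_1\le1+t+t^2$ and $t^2\le c_2$, so they hold. The iterates are reciprocals of Fibonacci numbers, the familiar behavior of the secant method at a double root. Linear convergence is therefore the most that can be claimed for Algorithm 1 under A1–A3.

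### 3.3 A Proximal Variant with Fading Memory

For general $g$ we combine a proximal quasi-Newton step [18], Powell's damping [23] and a scaling of the matrix. Scaling goes back to Oren and Luenberger [21]. Here the factor is a constant.

**Algorithm 2** (Proximal BFGS with fading memory)

*Require:* $x^0\in\operatorname{dom}g$; $B_0\succ0$; $0<c_1<c_2<1$. Set $\lambda=n/(n+1)$. For $k=0,1,\dots$:

1. Compute $d^k=\arg\min_d\{\langle\nabla f(x^k),d\rangle+\frac12\|d\|_{B_k}^2+g(x^k+d)\}$. Stop if $d^k=0$. Otherwise set $w_k=g(x^k)-g(x^k+d^k)-\langle\nabla f(x^k),d^k\rangle$.
2. Accept $\tau_k=1$ if it satisfies (3.2). Otherwise bisect $[0,1]$ until (3.2) and (3.3) hold, moving left when (3.2) fails and right when only (3.3) fails.
3. Define $x^{k+1},s^k,y^k$ as in Algorithm 1. Let $\hat y^k=\vartheta y^k+(1-\vartheta)B_ks^k$, with $\vartheta\in[0,1]$ the largest number such that $\langle\hat y^k,s^k\rangle\ge(1-c_2)\|s^k\|_{B_k}^2$.
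4. Set $B_{k+1}=\lambda\operatorname{BFGS}(B_k,s^k,\hat y^k)$.

## 4 Algorithmic Analysis without Strong Convexity

Both algorithms stop exactly when they reach a solution, so we consider only nonoptimal iterates. In Sections 4.1–4.3 we take $g=0$ and study Algorithm 1. Set
$$
M:=\frac{300\,n\kappa^3}{c_1(1-c_2)}\ \ge\ 1200\,n .
$$

A *window* $I=[a,b]$ is an interval of iteration indices. Its *steps* are $a,\dots,b-1$ and its length is $|I|=b-a$. We write $\sum_I$ for a sum over its steps. Put $C_I:=\operatorname{conv}\{x^a,\dots,x^b\}$ and $|\cdot|_I:=|\cdot|_{C_I}$. The *height*
$$
H(I)=H[a,b]:=f(x^a)-\min_{C_I}f
$$
is the oscillation of $f$ on $C_I$. Length, seminorm and height all increase with the window.

### 4.1 What the BFGS Matrices Retain

**Lemma 4.1 (Window estimates).** *Let $I=[a,b]$, $H=H(I)$, $e\in C_I-C_I$ and $h\in\mathbb R^n$. The following hold for all $c,k,l\in I$.*

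1. *$|e|_I^2\le MH$, $\ |\langle r^k,e\rangle|\le MH$, and $\langle r^k-r^l,h\rangle^2\le MH|h|_I^2$.*
2. *$H\le M\max\{H[a,c],H[c,b]\}$.*
3. *The matrix*
$$
Q_I:=B_a+\sum_I\frac{y^i(y^i)^\top}{\langle y^i,s^i\rangle}=B_b+\sum_I\frac{r^i(r^i)^\top}{w_i}
$$
*satisfies $B_k\preceq Q_I$ and $\|h\|_{Q_I}^2\le\|h\|_{B_a}^2+|I|\,|h|_I^2$.*
4. *$\|e\|_{B_b}^2\le M|I|H$.*

*Proof.*

• 1. This follows from Lemma 2.2. For the second inequality, write $e$ as a difference of two vectors in $C_I-x^k$.

• 2. Let $\eta$ be the maximum on the right. By convexity, $H\le\langle r^a,x^a-x^m\rangle$ for some $m\in I$. If $m\le c$, this is at most $9\kappa\eta$. Otherwise Lemma 2.2 gives
$$
\begin{aligned}
H&\le\langle r^a,x^a-x^c\rangle+\langle r^c,x^c-x^m\rangle+\langle r^a-r^c,x^c-x^m\rangle\\
&\le18\kappa\eta+\sqrt{8\kappa\eta\cdot32\kappa^2H}\ \le\ 146\kappa^3\eta+\tfrac12H .
\end{aligned}
$$

• 3. Since $B_is^i=-\tau_ir^i$, the term subtracted in the update is $r^i(r^i)^\top/w_i$. Sum the updates and use Lemma 2.2(3).

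• 4. The matrix $B_i-r^i(r^i)^\top/w_i$ annihilates $s^i$. Its quadratic form therefore takes the same value at $x^{i+1}-z$ and at $x^i-z$, for every $z$. This gives the identity
$$
\|x^{i+1}-z\|_{B_{i+1}}^2=\|x^i-z\|_{B_i}^2-\frac{\langle r^i,x^i-z\rangle^2}{w_i}+\frac{\langle y^i,x^{i+1}-z\rangle^2}{\langle y^i,s^i\rangle}.
$$
Take $z=x^m$ with $m\in I$, and sum over $m\le i<b$. The initial term vanishes, so Lemma 2.2 yields $\|x^b-x^m\|_{B_b}^2\le32\kappa^2|I|H$. Convexity of the norm and the triangle inequality give $\|e\|_{B_b}^2\le128\kappa^2|I|H$. ∎

The point of assertion 4 is that $B_a$ does not appear in it. Along a displacement made inside the window, no older curvature survives.

### 4.2 Critical Windows

Introduce the actual decrease and a multiple of the predicted one,
$$
\delta_k:=f(x^k)-f(x^{k+1})>0,\qquad\omega_k:=\tfrac18c_1(1-c_2)w_k\ \ge\ w_k/M .
$$
Let $\omega(I)$ be the smallest $\omega_k$ over the steps of $I$.

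**Definition 4.2.** For $j\in\{0,\dots,n+1\}$, the *$j$-score* and the *depth* of a window of positive length are
$$
S_j(I):=\sum_I\Big(\log\frac{\delta_k}{\omega_k}-\frac j{n+1}\Big),\qquad\Lambda(I):=1+\log^+\frac{H(I)}{\omega(I)} .
$$
The window is *$j$-critical* if $S_j(I)\ge K_j\Lambda(I)$, where $K_j:=M^{8n+17+3j}$. A window of length zero has score zero and is not critical.

We will see that the score of $[0,k]$ grows linearly in $k$, while its depth is at most of order $\log(k/\Delta_k)$. Linear convergence thus follows if no window is $(n+1)$-critical. We prove this by finding a $j$-dimensional subspace in every $j$-critical window.

The first lemma limits how often the predicted decrease can be much smaller than the height of what follows.

**Lemma 4.3 (Total depth).** *Let $k_1<\dots<k_{q+1}$ be steps of a window $W$, and put $N_i=k_{i+1}-k_i$. Let $\theta_1,\dots,\theta_{q+1}$ be a monotone sequence such that $\omega_{k_i}\le\theta_i\le H(W)$ and*
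$$
\theta_l/M^2\le H[k_l,k_i]\le\max\{\theta_l,\theta_i\}\qquad\text{for }l<i.\tag{4.1}
$$
*Then*
$$
\sum_{i=1}^{q+1}\Big(1+\log\frac{\theta_i}{\omega_{k_i}}\Big)\le3n\Lambda(W)+n\sum_{i=1}^q\log(M^7N_i).
$$

*Proof.* The last term on the left is at most $\Lambda(W)$, so we may assume $q\ge1$. For $i\le q$, let $z_i$ minimize $f$ on $C_{[k_i,k_{i+1}]}$ and put $e_i=x^{k_i}-z_i$. By convexity, $\langle r^{k_i},e_i\rangle\ge\theta_i/M^2$. Define
$$
\Pi_i=\prod_{l<i}4N_l,\qquad m_i=\min_{l\le i}\theta_l,\qquad u_i=\sqrt{\frac{m_i}{M^2\omega_{k_i}\theta_i\Pi_i}}\;r^{k_i},\qquad v_i=\sqrt{\frac{\Pi_i}{m_i}}\;e_i .
$$
For $l<i$, the Cauchy–Schwarz inequality and Lemma 4.1(4) give
$$
\langle r^{k_i},e_l\rangle^2\le w_{k_i}\|e_l\|_{B_{k_i}}^2\le M^2\omega_{k_i}(k_i-k_l)\max\{\theta_l,\theta_i\}.
$$
We have $k_i-k_l\le\prod_{l\le t<i}2N_t=2^{l-i}\Pi_i/\Pi_l$. Monotonicity gives $\max\{\theta_l,\theta_i\}/m_l=\theta_i/m_i$. Using also Lemma 4.1(1) and $m_l\ge\omega(W)$, we obtain
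$$
\langle u_i,v_l\rangle^2\le2^{l-i}\ \ (l<i),\qquad
\langle u_i,v_i\rangle^2\ge\frac{\theta_i}{M^6\omega_{k_i}},\qquad
\langle u_i,v_l\rangle^2\le\Pi_q\frac{H(W)^2}{\omega(W)^2}\ \ (\text{all }i,l).
$$

We finish with the standard elliptical potential argument (see, e.g., [2]). Project the $v_i$ onto the span of the $u_i$ and work in that space. Put $G=\sum_iu_iu_i^\top$ and $P_i=G^{-1}+\sum_{l<i}v_lv_l^\top$. Then $\|u_i\|_{P_i}^2\le2$, whence
$$
\frac{\det P_{i+1}}{\det P_i}=1+\|v_i\|_{P_i^{-1}}^2\ge\frac{\langle u_i,v_i\rangle^2}2\ge\frac{\theta_i}{2M^6\omega_{k_i}} .
$$
On the other hand,
$$
\frac{\det P_{q+1}}{\det P_1}\le\Big(1+\sum_{i,l}\langle u_i,v_l\rangle^2\Big)^n\le\Big(\exp(2\Lambda(W))\prod_{i\le q}16N_i\Big)^n,
$$
where we used $2q^2\le4^q$. Take logarithms and note that $1+\log(2M^6)+n\log(16N_i)\le n\log(M^7N_i)$. ∎

Next we show that a critical window contains a critical window of lower order, then a stretch of substantial height, and then a stretch of small predicted decreases.

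**Lemma 4.4 (Splitting).** *Let $W$ be $(j+1)$-critical, with $0\le j\le n$. Then $W$ contains windows $I'=[a',b']$ and $I''=[a'',b'']$, with $b'\le a''$, such that $I'$ is $j$-critical and, for $J=[a',b'']$,*
$$
H[b',a'']\ge\frac{H(J)}{M^2},\qquad\sum_{I''}\frac{H(J)}{w_k}\ge M^{8n+15}|J|.\tag{4.2}
$$

*Proof.* Write $W=[a,b]$, $N=|W|$, $\Lambda=\Lambda(W)$ and $S=S_j(W)$. Then
$$
S\ge M^3K_j\Lambda+\frac N{n+1}.\tag{4.3}
$$
Each step contributes at most $\Lambda\le S/3$ to $S$. Let $c$ be the first index with $S_j([a,c])\ge S/3$. Both *sides*, $[a,c]$ and $[c,b]$, then have $j$-score at least $S/3$.

• *Shells.* Assign to each step $k$ the *level* $\theta\in\{H(W)M^{-i}:i=0,1,\dots\}$ determined by
$$
\theta/M<H[k,c]\le\theta\quad\text{if }k<c,\qquad\theta/M<H[c,k+1]\le\theta\quad\text{if }k\ge c .
$$
Levels are nonincreasing on the left side and nondecreasing on the right side. A *shell* is a maximal window within one side whose steps share a level $\theta$. Its height, and hence each of its $\delta_k$, is at most $\theta$.

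The *core* of a shell is obtained by removing the step nearest to $c$. For every index $k$ of the core, the window between $k$ and $c$ has height in $(\theta/M,\theta]$. On each side, number the shells in time order and divide them into three *classes* by residue modulo 3.

Let $k<k'$ be steps in distinct shells of one class, with levels $\theta$ and $\theta'$. We claim that
$$
\theta/M^2\le H[k,k']\le\max\{\theta,\theta'\}.\tag{4.4}
$$
The upper bound follows from monotonicity of the height. On the left side, $H[k,c]>\theta/M$ and $H[k',c]\le\theta/M^3$. On the right side, $H[c,k]\le\theta$, while $H[c,k']>M\theta$ because step $k'-1$ has level at least $M^2\theta$. In both cases Lemma 4.1(2) gives the lower bound.

• *Critical cores carry much of the score.* Call a shell $T$ of level $\theta$ *deep* if $\omega(T)\le\theta$, and then set $\Lambda_T=1+\log(\theta/\omega(T))$. The other shells have negative score. Each side has at most $\Lambda$ deep shells, since their levels are distinct and lie in $[\omega(W),H(W)]$.

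In each deep shell of a class, choose a step that minimizes $\omega_k$. By (4.4), Lemma 4.3 applies to these steps. Use $\log N_i\le\log P+N_i/P$ with $P=M^2K_j$, and add over the three classes. Since $M^8P\le M^{38n}$, on each side
$$
\sum_{T\text{ deep}}\Lambda_T\le3n\Lambda\log(M^8P)+\frac{3nN}P\le114n^2\Lambda\log M+\frac{3nN}{M^2K_j}\le\frac S{12K_j}.
$$
The last inequality uses (4.3) and $M\ge1200n$.

The step removed from $T$ has score at most $\Lambda_T$. If the core of $T$ is not $j$-critical, its score is at most $K_j\Lambda_T$. These contributions total at most $S/6$. Hence, on each side, the $j$-critical cores have total score at least $S/6$.

• *Choice of the two windows.* Take a $j$-critical core $I_0$ on the left. On the right, take the $j$-critical cores $I_1,\dots,I_q$, in time order, of a class in which their total score is at least $S/18\ge N/(18(n+1))$.

Let $J_i$ be the smallest window containing $I_{i-1}$ and $I_i$. Since $\sum_i|J_i|\le2N$, there is $i\ge1$ with
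$$
\sigma:=S_j(I_i)\ge\frac{|J_i|}{36(n+1)}\ge\frac{|J_i|}M .
$$
Set $I'=I_{i-1}$, $I''=I_i$ and $m=|I''|$. We also have $\sigma\ge K_0$. The inequality of arithmetic and geometric means, and $\exp t\ge t^2$ for $t\ge0$, give
$$
\sum_{I''}\frac{H(J)}{w_k}\ge\frac1M\Big(\sum_{I''}\delta_k\Big)\Big(\sum_{I''}\frac1{\omega_k}\Big)\ge\frac{m^2\exp(\sigma/m)}M\ge\frac{\sigma^2}M\ge\frac{K_0|J|}{M^2}.
$$
This is the second inequality in (4.2).

For the first, let $\theta'$ and $\theta''$ be the levels of $I'$ and $I''$. If $i=1$, then $c\in[b',a'']$, so $H[b',a'']>\max\{\theta',\theta''\}/M$. Moreover, $H(J)\le M\max\{\theta',\theta''\}$ by Lemma 4.1(2).

If $i\ge2$, then $H[c,b']\le\theta''/M^3$ and $H[c,a'']>\theta''/M$. Lemma 4.1(2) gives $H[b',a'']>\theta''/M^2\ge H(J)/M^2$. ∎

Each splitting provides one more direction along which the matrix is moderate and the gradient is small.

**Lemma 4.5 (Dimension growth).** *If $W$ is $j$-critical, there are an index $k\in W$ and a $j$-dimensional subspace $U\subseteq\mathbb R^n$ such that*
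$$
\|h\|_{B_k}^2\le M^{8j}|W|\,|h|_W^2,\qquad|\langle r^k,h\rangle|\le M^{-3}\sqrt{H(W)}\,|h|_W\qquad\text{for all }h\in U.\tag{4.5}
$$
*In particular, no window is $(n+1)$-critical.*

*Proof.* For $j=0$, take $U=\{0\}$. Assume the claim for some $j\le n$, and let $W$ be $(j+1)$-critical. Take $I',I'',J$ from Lemma 4.4, and write $H=H(J)$, $N=|J|$ and $Q=Q_{I''}$. The induction hypothesis for $I'$ provides $k\in I'$ and $U$. By monotonicity, (4.5) holds for them with the window $J$.

Let $z$ minimize $f$ on $C_{[b',a'']}$, and put $e=x^k-z$. Convexity and (4.2) give
$$
\langle r^k,e\rangle\ge f(x^{b'})-f(z)\ge H/M^2 .
$$
By Lemma 4.1, with assertion 4 applied to $[k,a'']$,
$$
\|h\|_Q^2\le2M^{8j}N|h|_J^2\quad(h\in U),\qquad\|e\|_Q^2\le2MNH .\tag{4.6}
$$

Lemma 4.1(3) also gives $\sum_{I''}\|r^i\|_{Q^{-1}}^2/w_i\le n$. In view of (4.2), some step $l$ of $I''$ has $\|r^l\|_{Q^{-1}}^2\le H/(M^{8n+14}N)$. Thus
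$$
\langle r^l,u\rangle^2\le\frac{H\|u\|_Q^2}{M^{8n+14}N}\qquad\text{for all }u.\tag{4.7}
$$
By (4.6), this implies $|\langle r^l,e\rangle|\le M^{-3}H$, and $|\langle r^l,h\rangle|\le M^{-3}\sqrt H|h|_J$ on $U$. Hence $y=r^k-r^l$ satisfies
$$
\langle y,e\rangle\ge(M^{-2}-M^{-3})H,\qquad|\langle y,h\rangle|\le2M^{-3}\sqrt H\,|h|_J\quad(h\in U).
$$

Let $u=h+te$ with $h\in U$ and $t\in\mathbb R$. By Lemma 4.1(1), $|h|_J\le|u|_J+|t|\sqrt{MH}$ and $|\langle y,u\rangle|\le\sqrt{MH}\,|u|_J$. Therefore
$$
|t|(M^{-2}-M^{-3})H\le\sqrt{MH}\,|u|_J+2M^{-3}\sqrt H\big(|u|_J+|t|\sqrt{MH}\big).
$$
Since $M\ge1200$, it follows that
$$
|t|\sqrt H\le M^3|u|_J,\qquad|h|_J\le2M^{7/2}|u|_J .
$$
In particular, $u=0$ forces $t=0$. So $U^+=U+\mathbb Re$ has dimension $j+1$. On this subspace, (4.6) gives
$$
\|u\|_Q^2\le2\|h\|_Q^2+2t^2\|e\|_Q^2\le(16M^{8j+7}+4M^7)N|u|_J^2\le M^{8(j+1)}N|u|_J^2 .
$$
Together with $B_l\preceq Q$ and (4.7), this proves (4.5) for $j+1$, the index $l$, the subspace $U^+$ and the window $J$. It then holds for the larger window $W$ as well. ∎

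### 4.3 Convergence Results

**Theorem 4.6 (Global linear convergence of BFGS).** *Let A1–A3 hold with $g=0$, and put*
$$
M=\frac{300\,n\kappa^3}{c_1(1-c_2)},\qquad K=M^{11n+20}.
$$
*For every $B_0\succ0$ and every choice of Wolfe steps, the iterates of Algorithm 1 satisfy, for all $k\ge1$,*
$$
\frac{\Delta_k}{\Delta_0}\le M\chi\,k\,\exp\Big(-\frac k{2K}\Big)\qquad\text{and}\qquad\|x^k-x^\star\|_{B_0}\le R\Big(\frac{\Delta_k}{\Delta_0}\Big)^{1/(8\kappa)} .
$$

*Proof.* By (3.1)–(3.3),
$$
\frac{\det B_{i+1}}{\det B_i}\ge\frac{1-c_2}{\tau_i}\ge\frac{c_1(1-c_2)w_i}{\delta_i}=\frac{8\omega_i}{\delta_i}.
$$
Lemma 4.1(3) gives $B_i\preceq(1+kL)B_0$ for $i\le k$. As $\log8\ge2$, we obtain
$$
S_{n+1}([0,k])\ge k-\log\frac{\det B_k}{\det B_0}\ge k-n\log(k\chi).
$$
For $i<k$, convexity gives $\Delta_k^2\le\langle r^i,x^i-x^\star\rangle^2\le w_i(1+kL)R^2$. Since $H[0,k]\le\Delta_0$,
$$
\Lambda([0,k])\le1+\log(Mk\chi)+2\log(\Delta_0/\Delta_k).
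$$
By Lemma 4.5, $S_{n+1}([0,k])<K\Lambda([0,k])$, because $K_{n+1}=K$. Combining the three inequalities yields $k\le2K\log(Mk\chi\Delta_0/\Delta_k)$, which is the first claim.

For the second, write $x^k=x^\star+t_k(z-x^\star)$ with $f(z)=f(x^0)$ and $t_k\in(0,1]$. Let $\psi(t)=f(x^\star+t(z-x^\star))-f(x^\star)$. Lemma 2.2(2), applied to segments starting at $x^\star$, gives $t\psi'(t)\le8\kappa\psi(t)$. So $t^{-8\kappa}\psi(t)$ is nonincreasing on $(0,1]$, and $\Delta_k\ge t_k^{8\kappa}\Delta_0$. ∎

**Corollary 4.7 (Analytic and polynomial costs).** *Let $f:\mathbb R^n\to\mathbb R$ be any convex real-analytic function with a minimizer; A2 and A3 are not assumed. For all $x^0$ and $B_0\succ0$, Algorithm 1 either stops at a minimizer or converges R-linearly to one. If $f$ is a polynomial, the R-factor is bounded by a number less than one that depends only on $n$, the degree, $c_1$ and $c_2$.*

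*Proof.* After a linear change of variables, $B_0$ is the identity. The solution set is convex and, by analyticity, contains the line through any two of its points. It is thus an affine subspace $x^\star+E$, and by convexity $f$ is constant along $E$.

All gradients lie in $E^\perp$. By induction, each $B_k$ leaves $E^\perp$ invariant. The iteration therefore coincides with Algorithm 1 for the restriction of $f$ to $x^0+E^\perp$. That restriction has a unique minimizer, hence bounded sublevel sets. Apply Proposition 2.1 and Theorem 4.6. ∎

### 4.4 The Proximal Variant

With fading memory, old curvature disappears geometrically. The induction on the dimension is then unnecessary, and the constants become polynomial. We return to a general convex $g$.

**Theorem 4.8 (Complexity of Algorithm 2).** *Under A1–A3, Algorithm 2 is well defined. For all $k\ge n\log(1+nL)$,*
$$
\frac{\Delta_k}{\Delta_0}\le\sqrt\chi\,\exp\Big(-\frac{c_1(1-c_2)}{1000\,n\kappa^2}\,k\Big),
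$$
*and the first $k$ iterations use at most $k\log_2\frac{32\kappa}{(c_2-c_1)(1-c_2)}$ linesearch trials.*

*Proof.* The optimality condition in step 1 gives $w_k\ge\|d^k\|_{B_k}^2>0$.

• *Linesearch.* Put $\psi(\tau)=\langle\nabla f(x^k+\tau d^k)-\nabla f(x^k),d^k\rangle$, which is nondecreasing. By convexity,
$$
\varphi(x^k+\tau d^k)\le\varphi(x^k)-\tau w_k+\tau\psi(\tau)\qquad\text{for }\tau\in[0,1].
$$
The left side is convex and continuous in $\tau$. So, within $[0,1]$, condition (3.2) holds exactly on an interval $[0,\bar\tau]$ with $\bar\tau>0$.

If $\bar\tau<1$, then (3.2) is an equality at $\bar\tau$, and $\psi(\bar\tau)\ge(1-c_1)w_k$. By Lemma 2.2(1), $\psi(\tau)\ge\psi(\bar\tau)(1-\kappa(1-\tau/\bar\tau))$ on $[0,\bar\tau]$. The acceptable steps therefore form an interval of length at least $\bar\tau(c_2-c_1)/\kappa$. The bisection bracket always contains this interval. Hence iteration $k$ uses at most
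$$
2+\log_2\frac\kappa{(c_2-c_1)\tau_k}\tag{4.8}
$$
trials.

• *Matrices.* Let $X_k=\{x:\varphi(x)\le\varphi(x^k)\}$. Lemma 2.2(3) and the Cauchy–Schwarz inequality give
$$
\frac{\langle\hat y^k,h\rangle^2}{\langle\hat y^k,s^k\rangle}\le\vartheta|h|_{X_k}^2+(1-\vartheta)\frac{\langle B_ks^k,h\rangle^2}{\|s^k\|_{B_k}^2}.
$$
Thus $\|h\|_{B_{k+1}}^2\le\lambda(\|h\|_{B_k}^2+|h|_{X_k}^2)$, and by induction
$$
\|h\|_{B_k}^2\le\lambda^k\|h\|_{B_0}^2+\sum_{i<k}\lambda^{k-i}|h|_{X_i}^2\le(1+nL)\|h\|_{B_0}^2 .\tag{4.9}
$$

• *Stepsizes.* We have $\langle\hat y^k,s^k\rangle\ge(1-c_2)\|s^k\|_{B_k}^2/\tau_k$. If $\tau_k=1$, this is enforced by step 3. Otherwise it follows from (3.3), and $\vartheta=1$.

Since $n\log\lambda\ge-1$, (3.1) and (4.9) give, for $k\ge n\log(1+nL)$,
$$
\sum_{i<k}\log\frac1{\tau_i}\le k\Big(2+\log\frac1{1-c_2}\Big).
$$
Together with (4.8), this bounds the number of trials. By the inequality of arithmetic and geometric means, it also gives $\sum_{i<k}\tau_i\ge(1-c_2)\exp(-2)\,k$.

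• *Decrease.* Define $E_0=\Delta_0+R^2$ and $E_{k+1}=\lambda E_k+(1-\lambda)\Delta_k$. Then
$$
\Delta_k\le E_k=\lambda^kE_0+\frac1n\sum_{i<k}\lambda^{k-i}\Delta_i .
$$
For $i<k$, both $x^k$ and $x^\star$ lie in $X_i$, on which $\varphi$ has oscillation $\Delta_i$. Lemma 2.2(2) and (4.9) thus give $\|x^k-x^\star\|_{B_k}^2\le PE_k$, where $P=32n\kappa^2$.

In step 1, compare $d^k$ with $t(x^\star-x^k)$ for $t=\Delta_k/(PE_k)\le1$. By convexity,
$$
w_k\ge t\Delta_k-\tfrac12t^2PE_k=\frac{\Delta_k^2}{2PE_k}.
$$
Put $u=\Delta_k/E_k\in(0,1]$. From (3.2) and the definition of $E_{k+1}$,
$$
\frac{\Delta_{k+1}E_{k+1}}{\Delta_kE_k}\le\Big(1-\frac{c_1\tau_ku}{2P}\Big)\Big(1-\frac{1-u}{n+1}\Big)\le\exp\Big(-\frac{c_1\tau_k}{2P}\Big).
$$
Multiply these inequalities. The claim follows from $\Delta_k^2\le\Delta_kE_k$, $E_0\le\chi\Delta_0$, the bound on $\sum_i\tau_i$, and $128\exp(2)<1000$. ∎

**Remark 4.9.** For fixed $c_1,c_2$, a convex polynomial of degree $p$ is thus minimized over any compact convex set, to relative accuracy $\varepsilon$, in $O(np^4\log(n\chi/\varepsilon))$ iterations. For $\|Ax-b\|_p^p+g(x)$ with $p\ge2$, the count is $O(np^2\log(n\chi/\varepsilon))$.

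Up to logarithms, the factor $n$ cannot be removed. Consider Nesterov's tridiagonal quadratic [20, §2.1.2], with $x^0=0$ and $B_0$ the identity. There $\kappa=1$ and $\chi$ is polynomial in $n$. Any method whose iterates lie in the span of the gradients at earlier iterates, as those of Algorithms 1 and 2 do, needs $\Omega(n)$ iterations to reach relative accuracy $1/(2n)$.

## 5 Conclusions

We have shown that BFGS needs neither a globally Lipschitz gradient nor a nondegenerate solution to converge linearly on convex problems. A bound on the ratio of pointwise to average curvature suffices, and every convex analytic function has one on compact sets. With fading memory, the same condition gives polynomial complexity for composite problems.

Two questions remain open. The first is whether the exponential dependence on $n$ in Theorem 4.6 reflects the true worst case of unmodified BFGS. The second is whether the guarantee of Theorem 4.8 can be obtained with only the Euclidean proximal oracle used by PANOC⁺.
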